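\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mz}{\underline{\Z}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\sh}{\mathcal{SH}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nota}[de]{Notation}
\newtheorem*{de*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{thm*}{Theorem}
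\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\title[Galois equivariant Anderson duality]{Galois equivariant Anderson duality for integral Morava K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Anderson self-duality of integral Morava K-theory with reality extends from complex conjugation to the absolute Galois group of $\Q$. At every height and every prime $p$, there is a self-duality of \'etale sheaves of spectra on $\Spec\Z[1/p]$ which restricts to the $\Z/2$-equivariant one at the real point. We determine which shifts can occur in it at the prime $2$.
Passing to fixed points gives local Tate duality and Tate--Poitou duality in Morava K-theory. Among fields of finite virtual cohomological dimension, self-duality up to a twist holds exactly for those whose Galois group is virtually a Poincar\'e group.
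\end{abstract}

\maketitle

\textbf{Conventions:} The letter $p$ denotes a prime, and $X=\Spec\Z[1/p]$. A \emph{base} is a scheme of finite type over $X$, or over a field of characteristic $\neq p$ and of finite virtual $p$-cohomological dimension. We work with stable $\infty$-categories, and write $\map(-,-)$ for mapping spectra and $F(-,-)$ for function objects. The sign representation is $\alpha$, and $A^\vee=\mathrm{Hom}(A,\Q/\Z)$. Let $I_\Z$ be the Anderson dual of the sphere. For a spectrum $Y$ we put $\nabla^eY=F(Y,(I_\Z)^\wedge_p)$, so that
$$\pi_j\nabla^eY=\pi_{-j}(Y/p^\infty)^\vee,\qquad \pi_j\big((\nabla^eY)/p^r\big)=\pi_{-j}(Y/p^r)^\vee.$$

\section{Introduction}

A cohomology theory which is its own Anderson dual has a universal coefficient sequence. The first examples beyond ordinary cohomology are $KU$ and, up to a shift, $KO$ \cite{And69,HS14}. In \cite{Ri16}, Ricka defined an Anderson duality functor $\nabla$ on genuine $\Z/2$-spectra. His main theorem concerns the integral Morava K-theories with reality $K\R(n)$ of Hu and Kriz \cite{HK01}: there is a weak equivalence of $M\R$-modules
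\begin{equation}\label{eq:ricka}
K\R(n)\simeq\Sigma^{-2+2\alpha}\nabla K\R(n).
\end{equation}
Greenlees and Meier \cite{GM17} then identified the duals of many quotients of Real bordism with Koszul complexes, which contains \eqref{eq:ricka}. Later work treats Lubin--Tate spectra with actions of finite groups \cite{HLS21,Mo24}, and the dual of $H\mz$ for other finite groups \cite{KKLSX}.

The group in \eqref{eq:ricka} is $\mathrm{Gal}(\C/\R)$, and $K\R(n)$ is the Betti realisation of a motivic spectrum defined over $\Z$. Let $K(n)$ be the quotient of $MGL$ by all generators of the Lazard ring except the one of degree $2(p^n-1)$, with that generator inverted. Its \'etale realisation lies in the category $\Se(X)$ of $p$-complete sheaves of spectra on $X$. In particular the whole group $\mathrm{Gal}(\overline\Q/\Q)$ acts on the $p$-completion of integral Morava K-theory, and it acts on homotopy through powers of the cyclotomic character. The Anderson dual of a sheaf is formed by mapping into the completed constant sheaf $I_\Z$, and is again denoted $\nabla$.

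We strengthen \eqref{eq:ricka} in two ways:
\begin{itemize}
\item it is made equivariant for the full Galois group, at all primes, and so holds over every base;
\item its consequence for the fixed points of $\mathrm{Gal}(\C/\R)$ is extended to all local and global fields, and we find the exact class of fields for which such a statement is true.
\end{itemize}
For $p=2$, let $\alpha$ also denote the sign representation of $\mathrm{Gal}(\Q(i)/\Q)$. For $p$ odd, $\Sigma^{2-2\alpha}$ is to be read as the identity. Write $T$ for the motivic sphere $\mathbb{P}^1$. Our main result is the following.

\begin{thm*}[Theorems \ref{thm:main} and \ref{thm:shifts}]
For every prime $p$ and every $n\geq1$, there is a weak equivalence of $MGL$-modules in $\Se(\Spec\Z[1/p])$
$$K(n)\xrightarrow{\ \simeq\ }\Sigma^{-2+2\alpha}\nabla K(n),$$
and hence one over every base. For $p=2$, its restriction to $\Spec\R$ is the completion of an integral, genuinely equivariant equivalence \eqref{eq:ricka}.

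Over $\Z[1/2]$ or $\Q$, with $p=2$, one has $\nabla K(n)\simeq\Sigma^{s+t\alpha}T^w\wedge K(n)$ if and only if $s+t=0$, $s\equiv2 \pmod{2^{n+1}}$ and $2^n-1$ divides $w$.
\end{thm*}

Over $\R$, periodicity converts the shift into an integer \cite[Corollary 5.8]{Ri16}. By the last assertion this cannot be done over $\Q$, even if Tate twists are allowed. Theorem \ref{thm:main} also covers the quotient of $MGL$ by any set of generators, so the duality of Greenlees and Meier for $BP\R\langle n\rangle$ is Galois equivariant too.

\begin{de*}
For a base $S$, let $K(n)(S,w)$ be the spectrum of global sections of $T^w\wedge K(n)$ over $S$.
\end{de*}

For $p=2$, the spectrum $K(n)(\R,0)$ is the completion of Ricka's $KO(n)$. Its self-duality is the real case of the following statement.

\begin{cor*}[Corollary \ref{cor:fixed}]
For a non-archimedean local field $L$ of characteristic $\neq p$, one has $\nabla^eK(n)(L,w)\simeq K(n)(L,1-w)$. For a global field $L$, a finite non-empty set $V$ of non-archimedean places, and $S=\Spec\mathcal{O}_{L,V}$ with $p$ invertible on $S$, one has
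$$\nabla^e\fib\Big(K(n)(S,w)\to\bigoplus_{v\in V}K(n)(L_v,w)\Big)\simeq\Sigma K(n)(S,1-w).$$
This includes $p=2$ in the presence of real places.
\end{cor*}

The model for this corollary is the duality for $K(1)$-local algebraic K-theory due to Blumberg and Mandell \cite{BM20}, and to Cho \cite{Cho25} at the prime $2$. See \cite{Cl13,Br25} for related results at height one. The idea of an arithmetic duality with coefficients in spectra has also been discussed in lectures by Schlank and Stojanoska. We know of no earlier version of the corollary for $n\geq2$.

Ricka's functor has an analogue $\nabla_L$ over any field $L$ which is a base (Definition \ref{de:dS}). It dualises the fixed points of all open subgroups of the Galois group at once.

\begin{thm*}[Theorem \ref{thm:fields}]
Let $L$ be a field of characteristic $\neq p$ and of finite virtual $p$-cohomological dimension. Then $\nabla_LK(n)$ is a twist of $K(n)$ by an invertible $MGL$-module with free stalk if and only if the Galois group of $L$ is virtually a Poincar\'e group at $p$.
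\end{thm*}

We identify this twist for finite and local fields, but not in general.

\textbf{Organisation of the paper:}
Section \ref{sec:etale} collects the facts we need about \'etale sheaves of spectra. In section \ref{sec:koszul} we build a perfect pairing on $K(n)$ with values in a Koszul complex $\kappa$. The use of $\kappa$ comes from \cite{GM17}, and ultimately from \cite{DGI06}. No multiplication on $K(n)$ is needed. Each duality is then reduced to extending one map from $H\Z$ to $\kappa$. At $p=2$ the obstruction groups are non-zero, but they are detected at the real places, where the genuine equivariant structure shows that the obstructions vanish. Section \ref{sec:main} carries this out for the main theorem, and section \ref{sec:fixed} for the fixed points.

\tableofcontents

\section{Elements of \'etale stable homotopy theory}\label{sec:etale}

\subsection{Sheaves of spectra and \'etale realisation}

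\begin{nota}
For a base $S$, let $\Se(S)$ be the $p$-completion of the category of hypercomplete sheaves of spectra on the small \'etale site of $S$. Global sections are denoted $\Gamma(S,-)$. Let $\sh(S)$ be the stable motivic category, and $\Z/2\sh$ the category of genuine $\Z/2$-spectra.
\end{nota}

\begin{de}
An object $E\in\Se(S)$ is \emph{$c$-connective} (resp. \emph{$c$-truncated}) if the homotopy sheaves $\upi_j(E/p)$ vanish for $j<c$ (resp. $j>c$). In $\Z/2\sh$ we use the same words, with the homotopy Mackey functors of $E$. An object is \emph{truncated} if it is $c$-truncated for some $c$.
\end{de}

The functor $E\mapsto E/p$ is conservative, and preserves limits and colimits. A base is \'etale locally of bounded $p$-cohomological dimension. Hence the Postnikov tower of $E/p$ converges, and there is a constant $c_0$ such that the limit of a tower of $c$-connective objects is $(c-c_0)$-connective. See \cite[section 2]{Ba21}.

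Bachmann's rigidity theorem \cite[Theorem 6.6]{Ba21} identifies $\Se(S)$ with the $p$-completed \'etale localisation of $\sh(S)$. It provides an \emph{\'etale realisation} $\sh(S)\to\Se(S)$, which is symmetric monoidal, preserves colimits and commutes with pullback. The stalks of $T$ are completed $2$-spheres, and
$$T^w\wedge H\Z_p\simeq\Sigma^{2w}\lim_rH\mu_{p^r}^{\otimes w},\qquad \pi_j\Gamma(S,T^w\wedge H\Z_p)=H^{2w-j}(S,\Z_p(w)).$$
Since $E=\lim_r E/p^r$, we can recognise these objects. Suppose that each $E/p^r$ has a single homotopy sheaf, in degree $c$, isomorphic to $\mu_{p^r}^{\otimes w}$ compatibly with reduction in $r$. Then $E\simeq\Sigma^{c-2w}T^w\wedge H\Z_p$.

\begin{de}
For $p=2$, let $S^\alpha\in\Se(X)$ be the cofibre of $\Spec\Z[1/2,i]_+\to S^0$, and $a:S^0\to S^\alpha$ the resulting map. For $p$ odd, put $S^{2-2\alpha}=S^0$.
\end{de}

The sheaf $S^\alpha$ is locally a circle, and the Galois group acts on its homology by the character $\epsilon$ of $\Q(i)$. For every $p$ we thus have $S^{2-2\alpha}\wedge H\Z_p\simeq H\Z_p$.

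\subsection{The real point}

The category $\Se(\R)$ is that of $p$-complete Borel $\Z/2$-spectra. Let $\beta:\Z/2\sh\to\Se(\R)$ be the completion of the underlying Borel spectrum, and $\Rea:\sh(\R)\to\Z/2\sh$ the Betti realisation \cite{HO16}, which sends $T$ to $S^{1+\alpha}$. The composite $\beta\Rea$ is the \'etale realisation. Indeed it inverts \'etale hypercovers \cite{DI04}, and the induced functor is left inverse to the rigidity equivalence. The two meanings of $S^{2-2\alpha}$ correspond under $\beta$; for $p$ odd this holds because $2\alpha$ is orientable.

\begin{nota}
For $E\in\Se(X)$, let $\Gamma_\rel(E)$ be the fibre of $\Gamma(X,E)\to\Gamma(\R,E)$.
\end{nota}

For a finite locally constant $p$-primary sheaf $A$, the map $H^j(X,A)\to H^j(\R,A)$ is onto for $j=2$ and bijective for $j\geq3$ \cite[I.4.10, I.4.16, II.2.9]{Mi06}. So $\Gamma_\rel(HA)$ has no cohomology above degree $2$. These groups are finite, so we may pass to the limit and obtain
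\begin{equation}\label{eq:rel}
\pi_{-1}\Gamma_\rel(T^w\wedge H\Z_p)=0\qquad\text{for }w\geq1.
\end{equation}

\subsection{Cohomology with compact support}

\begin{de}\label{de:gammac}
We define a $p$-complete spectrum $\Gamma_c(S,E)$ in three cases.
\begin{enumerate}
\item If $S=\Spec L$ for a field of finite $p$-cohomological dimension, then $\Gamma_c(S,E)=\Gamma(L,E)$.
\item If $S=\Spec L$ for any other field which is a base, then $p=2$, the field $L$ is formally real, and $L(i)$ has finite $2$-cohomological dimension. We put $\Gamma_c(S,E)=\Gamma(L(i),E)_{h\Z/2}$.
\item We call $S$ \emph{global} if $S=\Spec\mathcal{O}_{L,V}$, where $L$ is a global field, $V$ is a finite non-empty set of non-archimedean places, and $p$ is invertible on $S$. Then
$$\Gamma_c(S,E)=\fib\Big(\Gamma(S,E)\to\bigoplus_{v\in V}\Gamma(L_v,E)\oplus\bigoplus_{v\text{ real}}(v^*E)^{t\Z/2}\Big).$$
\end{enumerate}
\end{de}

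For an abelian sheaf $A$, write $H^j_c(S,A)=\pi_{-j}\Gamma_c(S,HA)$. The following is the classical duality of Tate and Artin--Verdier.

\begin{thm}[{\cite[I.1.10, I.2.1, II.3.1]{Mi06}}]\label{thm:classical}
Let $(c,w)$ be $(1,0)$, $(2,1)$ or $(3,1)$ according as $S$ is a finite field, a non-archimedean local field, or global. For every constructible $p$-primary sheaf $A$ and every $j\in\Z$, there is a natural isomorphism
$$H^j_c(S,A)^\vee\cong\mathrm{Ext}_S^{c-j}(A,\Q_p/\Z_p(w)).$$
\end{thm}

\begin{lemma}\label{lemma:gammac}
The functor $\Gamma_c(S,-)$ preserves colimits, and lowers connectivity by a bounded amount.
\end{lemma}

\begin{proof}
In the first two cases this follows from finiteness of the cohomological dimension. In the third, define $\Gamma^h_c$ by using homotopy fixed points in place of the Tate construction. There is a cofibre sequence
$$\Gamma_c^h(S,E)\to\Gamma_c(S,E)\to\bigoplus_{v\text{ real}}(v^*E)_{h\Z/2},$$
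so it suffices to treat $\Gamma^h_c$. By Theorem \ref{thm:classical} and this sequence, $\Gamma_c^h$ has no cohomology above degree $3$ on constructible $p$-primary sheaves. It commutes with filtered colimits of uniformly truncated objects, so the same bound holds for all $p$-primary sheaves. It also commutes with Postnikov towers, which gives the connectivity estimate. Each homotopy group of $\Gamma^h_c(S,E/p)$ therefore depends only on a fixed truncation of $E/p$, and so all filtered colimits are preserved.
\end{proof}

\section{Anderson duality and Koszul duality}\label{sec:koszul}

\subsection{Quotients of algebraic cobordism}

Fix polynomial generators $x_i\in MU_{2i}$ for $i\geq1$, and an integer $N\geq1$. Put $R=MGL\in\sh(\Z)$. Its orientation turns the $x_i$ into maps $T^i\to R$. Infinite smash products over $R$ are colimits along the unit maps.

\begin{de}
Let $\kappa(x_i)=\colim_lT^{-il}\wedge R/x_i^{l+1}$, and let $\iota_i:R/x_i\to\kappa(x_i)$ be the map from the first term. For a set $J$ of positive integers, form the smash products over $R$
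$$R_J=\bigwedge_{i\in J}R/x_i,\qquad\kappa_J=R_J\wedge_R\bigwedge_{i\notin J}\kappa(x_i).$$
Put $\kappa=\kappa_\emptyset$. If $J$ consists of all positive integers, write $H$ for $R_J=\kappa_J$. If $J$ consists of all positive integers other than $N$, write $k$ for $R_J$, and put $K=k[x_N^{-1}]$. For $N=p^n-1$ we write $K(n)$ for $K$. Finally, $[m]=\{1,\dots,m\}$.
\end{de}

\begin{lemma}\label{lemma:filtration}
The module $\kappa_J$ is the colimit of a sequence $H=\kappa_J^{(0)}\to\kappa_J^{(1)}\to\cdots$. Its $w^{th}$ layer is a finite sum of copies of $T^{-w}\wedge H$, indexed by the monomials of degree $2w$ in the $x_i$ with $i\notin J$. For $J'\subset J$, the map $\kappa_J\to\kappa_{J'}$ induced by the $\iota_i$ is filtered, and is the evident inclusion on layers.
\end{lemma}

\begin{proof}
Filter $\kappa(x_i)$ by placing $T^{-il}\wedge R/x_i^{l+1}$ in filtration $il$. The layers are the $T^{-il}\wedge R/x_i$. Place $R/x_i$ in filtration $0$, and take the smash product of these filtered objects.
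\end{proof}

We keep the same names for the realisations of these modules. In $\Z/2\sh$, we have $R=M\R$, and $H=H\mz$ by the reduction theorem \cite{HK01,HHR16}. For $N=2^n-1$, the module $K$ is $K\R(n)$.

\begin{lemma}\label{lemma:homotopy}
In $\Se(S)$, the odd homotopy sheaves of $R/p^r$ vanish, and $\upi_{2w}(R/p^r)\cong MU_{2w}\otimes\mu_{p^r}^{\otimes w}$. Moreover $H\simeq H\Z_p$, and the non-zero homotopy sheaves of $K/p^r$ are $\upi_{2jN}\cong\mu_{p^r}^{\otimes jN}$ for $j\in\Z$.
\end{lemma}

\begin{proof}
It suffices to work over $X$. The Schubert cells of the Grassmannians build $R$ out of powers of $T$ \cite{DI05}. Hence all specialisation maps between stalks of $\upi_*(R/p^r)$ are bijective. The monomials in the $x_i$ define a map $MU_{2w}\otimes\mu_{p^r}^{\otimes w}\to\upi_{2w}(R/p^r)$. At the complex point the stalk of $R$ is $MU^\wedge_p$, so the first assertion holds there, and therefore everywhere. The others follow because the $x_i$ form a regular sequence on each stalk.
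\end{proof}

\subsection{Koszul duality}

We first construct pairings in $\sh(\Z)$. Apply $F_R(R/x_i,-)$ to the cofibre sequence $T^i\wedge R\to T^i\wedge R[x_i^{-1}]\to\kappa(x_i)$. The middle term becomes zero, so that
$$F_R(R/x_i,\kappa(x_i))\simeq\Sigma F_R(R/x_i,T^i\wedge R)\simeq R/x_i.$$
Under this equivalence, restriction along $R\to R/x_i$ becomes $\iota_i$. Indeed, a map $R/x_i\to\kappa(x_i)$ is determined by its composite to $\Sigma T^i\wedge R$, and both composites are the connecting map of $R/x_i$.

As $R/x_i$ is dualisable, we deduce for finite $J$ that
\begin{equation}\label{eq:finite}
F_R(R_J,\kappa)\simeq\kappa_J,
\end{equation}
and that restriction along $R_{J'}\to R_J$ is the map $\kappa_J\to\kappa_{J'}$ of Lemma \ref{lemma:filtration}.

\begin{de}
For any $J$, let $\mu_J:\kappa_J\wedge_RR_J\to\kappa$ be adjoint to
$$\kappa_J\to\lim_m\kappa_{J\cap[m]}\simeq F_R(R_J,\kappa).$$
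Now let $J$ be the complement of $\{N\}$. There is a cofibre sequence
\begin{equation}\label{eq:q}
T^N\wedge k\to K\xrightarrow{q}\kappa_J,
\end{equation}
where we have identified $T^N\wedge K$ with $K$ by $x_N$. Define
$$\mu:K\wedge_RK\simeq K\wedge_Rk\xrightarrow{q\wedge1}\kappa_J\wedge_Rk\xrightarrow{\mu_J}\kappa.$$
\end{de}

For the rest of this section we work in $\Z/2\sh$ or in $\Se(S)$. Both categories have the following properties.
\begin{itemize}
\item Each $R_J$ is $0$-connective, and $H$ is $0$-truncated.
\item Smashing with $T$ raises connectivity by at least one. Smashing with $T^{-1}$ takes $c$-truncated objects to $(c-1)$-truncated ones.
\item The $c$-truncated objects are closed under limits, extensions and filtered colimits.
\item A tower has limit zero if the connectivity of its terms tends to $\infty$, or if their truncation bounds tend to $-\infty$.
\end{itemize}

\begin{pro}\label{pro:koszul}
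The realisations of $\mu_J$ and $\mu$ induce weak equivalences
$$\kappa_J\simeq F_R(R_J,\kappa),\qquad K\simeq F_R(K,\kappa).$$
\end{pro}

\begin{proof}
Realisation preserves \eqref{eq:finite}. So the cofibre of the first map is the limit over $m$ of the cofibres of $\kappa_J\to\kappa_{J\cap[m]}$. By Lemma \ref{lemma:filtration}, the $m^{th}$ cofibre is built from the $T^{-w}\wedge H$ with $w>m$, and is thus $(-m)$-truncated. The limit is zero.

For the second map, let $J$ be the complement of $\{N\}$, and consider
$$K\to F_R(K,\kappa)\to F_R(k,\kappa)\simeq\kappa_J.$$
The composite is $q$. Apply $F_R(R[x_N^{-1}],-)$. The first two modules are unchanged, and the second arrow becomes a weak equivalence. By \eqref{eq:q}, the fibre of the composite becomes $\lim_jT^{jN}\wedge k$, which is zero by connectivity. So the first arrow is a weak equivalence.
\end{proof}

\begin{lemma}\label{lemma:nakayama}
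Let $f$ be a map of truncated $R$-modules. If $F_R(H,f)$ is a weak equivalence, then so is $f$.
\end{lemma}

\begin{proof}
Let $C$ be the cofibre of $f$, and $\overline R$ the fibre of $R\to H$. Then $C\simeq F_R(\overline R,C)$. Now $\overline R$ is the colimit of the fibres of $R\to R_{[m]}$, and each of these is a finite extension of modules $\Sigma^jT^w\wedge R$ with $j\geq0$ and $w\geq1$. So if $C$ is $c$-truncated, it is $(c-1)$-truncated. Hence $C=0$.
\end{proof}

\subsection{Dualising objects and traces}

\begin{de}
Let $P$ be a smash product of integral powers of $S^1$, $T$ and $S^{2-2\alpha}$. An object $D$ is \emph{dualising of shift $P$} if it is truncated and $F(H,D)\simeq P\wedge H$. In this case $[P\wedge H,D]$ is $\Z$ in $\Z/2\sh$, and $H^0(S,\Z_p)$ in $\Se(S)$. A \emph{trace} is a map $\tau:P\wedge\kappa\to D$ whose restriction to $P\wedge H$ is a unit of this ring.
\end{de}

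\begin{pro}\label{pro:trace}
A trace induces weak equivalences of $R$-modules
$$P\wedge K\simeq F(K,D),\qquad P\wedge\kappa_J\simeq F(R_J,D),$$
adjoint to $\tau\mu$ and $\tau\mu_J$.
\end{pro}

\begin{proof}
The trace is adjoint to a map of $R$-modules $f:P\wedge\kappa\to F(R,D)$. Its source is truncated by Lemma \ref{lemma:filtration}, and its target is truncated because $R$ is connective. By Proposition \ref{pro:koszul}, $P^{-1}\wedge F_R(H,f)$ is a self-map $g$ of $H$. The inclusion $H\to\kappa$ defines a map $S^0\to F_R(H,\kappa)$, and $g$ takes it to the class of $\tau|_{P\wedge H}$, which is a unit. So $g$ is onto on $\upi_0$ (modulo $p$ in the \'etale case), and is a weak equivalence. By Lemma \ref{lemma:nakayama}, so is $f$. Apply $F_R(K,-)$ and $F_R(R_J,-)$ to $f$, and use Proposition \ref{pro:koszul}.
\end{proof}

\begin{lemma}\label{lemma:existence}
If $[S^{-1},T^w\wedge H]=0$ for all $w\geq1$, then every dualising object admits a trace. This applies in $\Z/2\sh$, and over a field of $p$-cohomological dimension at most $2$.
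\end{lemma}

\begin{proof}
The spectrum $\map(P\wedge\kappa,D)$ is the limit of the $\map(P\wedge\kappa^{(w)},D)$. The $w^{th}$ layer of this tower is a finite sum of copies of $\map(S^0,T^w\wedge H)$. So all the maps in the tower are onto on $\pi_0$, and a unit lifts to the limit. In $\Z/2\sh$ the hypothesis holds by connectivity. Over a field $L$, the group in question is $H^{2w+1}(L,\Z_p(w))$; it vanishes as the maps $H^2(L,\mu_{p^{r+1}}^{\otimes w})\to H^2(L,\mu_{p^r}^{\otimes w})$ are onto and higher cohomology is zero.
\end{proof}

\begin{de}
In $\Z/2\sh$, let $d$ be the Anderson dual of the sphere \cite[Definition 3.9]{Ri16}. In $\Se(S)$, let $d$ be the completion of the constant sheaf $I_\Z$. In both cases $\nabla=F(-,d)$.
\end{de}

By the Adams isomorphism, the Borel completion of the genuine $d$ represents $E\mapsto F(E_{h\Z/2},I_\Z)$. So does $I_\Z$ with trivial action. Hence $\beta d\simeq d$.

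\begin{lemma}\label{lemma:d}
The object $d$ is dualising of shift $S^{2-2\alpha}$. In the \'etale case, the formation of $F(H,d)$ commutes with pullback.
\end{lemma}

\begin{proof}
It is clear that $d$ is truncated. In $\Z/2\sh$, the equivalence $\nabla H\mz\simeq\Sigma^{2-2\alpha}H\mz$ is \cite[Corollary 3.17]{Ri16}. In $\Se(S)$, the object $H$ is the completion of the constant sheaf $H\Z$. The spectrum $H\Z$ has finite skeleta and $d/p^r$ is truncated, so each homotopy sheaf of $F(H,d)/p^r$ is computed by a finite skeleton. Thus $F(H,d)/p^r$ is the constant sheaf on $F(H\Z,I_\Z)/p^r=H\Z/p^r$. We conclude that $F(H,d)\simeq H\simeq S^{2-2\alpha}\wedge H$, compatibly with pullback.
\end{proof}

\section{Integral Morava K-theory is Galois equivariantly self-dual}\label{sec:main}

\subsection{Extension from the real point}

For $p=2$ and $w$ odd, the obstruction group $H^{2w+1}(X,\Z_2(w))$ is non-zero, so Lemma \ref{lemma:existence} does not apply over $X$. We use a relative form of it.

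\begin{lemma}\label{lemma:lift}
Let $(E_w)_{w\in\Z}$ be a tower in $\Se(X)$, with $E_w=0$ for $w\ll0$. Suppose that the fibre of $E_w\to E_{w-1}$ is a finite sum of copies of $T^w\wedge H$. Then
$$\pi_0\lim_w\Gamma(X,E_w)\to\pi_0\lim_w\Gamma(\R,E_w)$$
is onto.
\end{lemma}

\begin{proof}
The homotopy of $\Gamma(\R,E_{-1})$ lies in degrees $\leq-2$. Replacing $E_w$ by the fibre of $E_w\to E_{-1}$ thus leaves the target unchanged, and we may assume that $E_w=0$ for $w<0$.

Let $E'_w$ be the fibre of $E_w\to E_0$. By \eqref{eq:rel}, we have $\pi_{-1}\Gamma_\rel(E'_w)=0$, and the transition maps are onto on $\pi_0\Gamma_\rel(E'_w)$. The Milnor sequence gives $\pi_{-1}\lim_w\Gamma_\rel(E'_w)=0$. Hence
$$\pi_{-1}\lim_w\Gamma_\rel(E_w)\to\pi_{-1}\Gamma_\rel(E_0)$$
is injective. The obstruction to lifting a class lies in the source of this map. Its image is the obstruction to lifting a class of $\pi_0\Gamma(\R,E_0)$, which vanishes because $H^0(X,\Z_p)=H^0(\R,\Z_p)$.
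\end{proof}

\begin{thm}\label{thm:main}
For any choice of the generators $x_i$, of $N$ and of $J$, there are weak equivalences of $R$-modules
$$K\xrightarrow{\ \simeq\ }\Sigma^{-2+2\alpha}\nabla K,\qquad\kappa_J\xrightarrow{\ \simeq\ }\Sigma^{-2+2\alpha}\nabla R_J$$
in $\Z/2\sh$, and in $\Se(S)$ for every prime $p$ and every base $S$. The adjoint pairings over $S$ are pulled back from $X$. Over $\R$, they are the images under $\beta$ of the pairings in $\Z/2\sh$.
\end{thm}

\begin{proof}
Put $P=S^{2-2\alpha}$. By Lemmas \ref{lemma:d} and \ref{lemma:existence}, there is a trace $\tau:P\wedge\kappa\to d$ in $\Z/2\sh$. A generator of $\pi_0^{\Z/2}H\mz$ restricts to a generator of the underlying homotopy group, so $\beta\tau$ is a trace in $\Se(\R)$.

Consider the tower $E_w=F(P\wedge\kappa^{(w)},d)$ in $\Se(X)$, with $E_w=0$ for $w<0$. By Lemmas \ref{lemma:filtration} and \ref{lemma:d}, it satisfies the hypothesis of Lemma \ref{lemma:lift}, and its pullback to $\R$ is the corresponding tower over $\R$. So $\beta\tau$ extends to a map $\tau_p:P\wedge\kappa\to d$ in $\Se(X)$. The class of $\tau_p$ in $H^0(X,\Z_p)=H^0(\R,\Z_p)$ is a unit. Therefore $\tau_p$ is a trace, and so is its pullback to any base.

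Apply Proposition \ref{pro:trace} to these traces. The compatibilities hold because $\mu$ and $\mu_J$ were defined in $\sh(\Z)$.
\end{proof}

\begin{rk}
In $\Z/2\sh$, the case $N=2^n-1$ is \cite[Theorem 5.4]{Ri16}, and the statement about $R_J$ is essentially due to Greenlees and Meier \cite{GM17}. If the complement of $J$ is $\{i_1,\dots,i_m\}$, then $\kappa_J$ is $\Sigma^mT^{i_1+\dots+i_m}$ times the stable Koszul complex of $R_J$ on $x_{i_1},\dots,x_{i_m}$. Taking $i_j=p^j-1$ gives Gorenstein duality for the \'etale realisation of $BPGL\langle m\rangle$ over $\Z[1/p]$.
\end{rk}

\subsection{The possible shifts}

In this subsection $p=2$ and $N=2^n-1$. We use the following results of Hu and Kriz \cite[sections 3 and 4]{HK01}; see also the appendix of \cite{GM17}. The homotopy fixed point spectral sequence of $BP\R$ has $E_2$-page $\Z_{(2)}[a,u^{\pm1},v_1,v_2,\dots]/(2a)$, where $u$ has degree $2-2\alpha$. The class $u^{2^{n-1}}$ survives to $E_{2N+1}$, and
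\begin{equation}\label{eq:HK}
d_{2N+1}(u^{2^{n-1}})=a^{2N+1}v_n.
\end{equation}
The class $u^{2^n}v_n$ is a permanent cycle, and $a^{2N+1}v_n=0$ in homotopy.

The class $v_n$ is a polynomial generator of $(MU_*)_{(2)}$. It thus defines a map $T^N\to R$ in $\Se(X)$, which acts invertibly on $K(n)$ by Lemma \ref{lemma:homotopy}.

\begin{lemma}\label{lemma:period}
In $\Se(X)$, the $R$-module $K(n)$ is $2^n(2-2\alpha)$-periodic, and a power of $a$ acts on it by zero.
\end{lemma}

\begin{proof}
Let $E=S^{-2^n(2-2\alpha)}\wedge T^{-N}\wedge R$. By Lemma \ref{lemma:homotopy}, the tower $E_w=\lim_r\tau_{\leq2w}(E/2^r)$ satisfies the hypothesis of Lemma \ref{lemma:lift}. It converges to $E$, both over $X$ and over $\R$. So a real class detected by $u^{2^n}v_n$ extends to $z\in\pi_0\Gamma(X,E)$. At the complex point $z$ is $v_n$, so multiplication by $z$ is a weak equivalence on that stalk of $K(n)$. The homotopy sheaves modulo $2$ are locally constant and $X$ is connected, so it is a weak equivalence. Together with $x_N$, it gives the periodicity.

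For $m\geq2N+1$, the class $a^mv_n$ vanishes over $\R$. It therefore comes from $\pi_0\Gamma_\rel(S^{m\alpha}\wedge T^{-N}\wedge R)$. The sheaf here is $(m-2N)$-connective, and $\Gamma_\rel$ has cohomological dimension at most $2$ on its homotopy sheaves modulo $2^r$. So this group is zero for $m$ large. As $v_n$ acts invertibly on $K(n)$, the class $a^m$ then acts by zero.
\end{proof}

\begin{thm}\label{thm:shifts}
Let $S$ be $\Spec\Z[1/2]$ or $\Spec\Q$, and let $s,t,w\in\Z$. There is a weak equivalence $\nabla K(n)\simeq\Sigma^{s+t\alpha}T^w\wedge K(n)$ in $\Se(S)$ if and only if
$$s+t=0,\qquad s\equiv2\pmod{2^{n+1}},\qquad w\equiv0\pmod{2^n-1}.$$
In this case it can be chosen $R$-linear.
\end{thm}

\begin{proof}
The conditions are sufficient by Theorem \ref{thm:main} and Lemma \ref{lemma:period}.

Conversely, suppose that $\Sigma^{2-2\alpha}K(n)\simeq\Sigma^{s+t\alpha}T^w\wedge K(n)$, and compare the Galois actions on $\pi_0$ of the geometric generic stalks. On the left we find $\Z_2$ with trivial action. So there is an integer $j$ with $s+t+2w+2jN=0$ and $\epsilon^t\chi^{w+jN}=1$, where $\chi$ is the cyclotomic character. Since $\chi$ has infinite order, $w=-jN$. It follows that $t$ is even and $s+t=0$. Put $l=(s-2)/2$. Restricting to $\R$, we obtain a weak equivalence of Borel spectra $\Sigma^{l(2-2\alpha)}K(n)\simeq K(n)$. It remains to show that $2^n$ divides $l$.

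The homotopy fixed point spectral sequence of $K(n)$ has $E_2$-page $\Z_2[a,u^{\pm1},v_n^{\pm1}]/(2a)$, and is a module over that of $BP\R$. The underlying homotopy lies in degrees divisible by $2N$, so the first possible differential is $d_{2N+1}$. The class $d_{2N+1}(u^j)$ is either $0$ or $a^{2N+1}u^{j-2^{n-1}}v_n$. Let $A\subset\Z$ be the set of $j$ for which it is non-zero. By \eqref{eq:HK} and the Leibniz rule, exactly one of $j$ and $j+2^{n-1}$ lies in $A$. So the group of translations preserving $A$ contains $2^n$ but not $2^{n-1}$, and equals $2^n\Z$. Our weak equivalence induces an isomorphism of spectral sequences, so translation by $l$ preserves $A$.
\end{proof}

\section{The fixed points are self-dual}\label{sec:fixed}

Let $S$ be one of the bases of Definition \ref{de:gammac}. By Lemma \ref{lemma:gammac}, the functor $E\mapsto\nabla^e\Gamma_c(S,E)$ takes colimits to limits, and so is representable.

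\begin{de}\label{de:dS}
Let $d_S\in\Se(S)$ be the representing object, and put $\nabla_S=F(-,d_S)$. Thus
$$\map(Y,\nabla_SE)\simeq\nabla^e\Gamma_c(S,E\wedge Y).$$
\end{de}

The object $d_S$ is truncated, again by Lemma \ref{lemma:gammac}. For $S=\Spec\R$ we have $d_S\simeq d$, so that $\nabla_\R$ is the Borel form of Ricka's functor.

\subsection{Finite, local and global fields}

\begin{thm}\label{thm:arith}
There are weak equivalences of $R$-modules $\nabla_SK\simeq P\wedge K$ and $\nabla_SR_J\simeq P\wedge\kappa_J$, where $P$ is given by the following table.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$S$ & $\R$ & finite field & non-archimedean local field & global\\
\hline
$P$ & $S^{2-2\alpha}$ & $S^1$ & $T$ & $\Sigma T$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
The real case is Theorem \ref{thm:main}. In the other cases, let $U$ be affine and \'etale over $S$, and apply Theorem \ref{thm:classical} to the free $\Z/p^r$-sheaf on $U$. This gives isomorphisms
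$$\pi_j\Gamma(U,F(H,d_S)/p^r)\cong H^{c-j}(U,\mu_{p^r}^{\otimes w}),$$
natural in $U$ and compatible with reduction in $r$. After sheafification we find $F(H,d_S)\simeq\Sigma^{c-2w}T^w\wedge H$. So $d_S$ is dualising of shift $P$, and by Proposition \ref{pro:trace} it suffices to find a trace. For finite and local fields, Lemma \ref{lemma:existence} provides one.

Let $S$ be global. A map $E\to d_S$ is a homomorphism from $\pi_0(\Gamma_c(S,E)/p^\infty)$ to the injective group $\Q/\Z$. It is therefore enough to prove that
\begin{equation}\label{eq:inj}
\pi_0\big(\Gamma_c(S,\Sigma T\wedge H)/p^\infty\big)\to\pi_0\big(\Gamma_c(S,\Sigma T\wedge\kappa)/p^\infty\big)
\end{equation}
is injective. For $E\in\sh(S)$ and a real place $v$, let $\Phi_vE$ be the geometric fixed points of $\Rea v^*E$. They map naturally to $(v^*E)^{t\Z/2}$, with cofibre $C_vE$, say. Put
$$\Gamma^f(E)=\fib\Big(\Gamma(S,E)\to\bigoplus_{v\in V}\Gamma(L_v,E)\Big),\qquad \Gamma'(E)=\fib\Big(\Gamma^f(E)\to\bigoplus_{v\text{ real}}C_vE\Big).$$
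There is a natural cofibre sequence
\begin{equation}\label{eq:phi}
\Gamma_c(S,E)\to\Gamma'(E)\to\bigoplus_{v\text{ real}}\Phi_vE.
\end{equation}
In particular $\Gamma'(-)/p^\infty$ preserves colimits. We show that the composite of \eqref{eq:inj} with the map to $\pi_0(\Gamma'(\Sigma T\wedge\kappa)/p^\infty)$ is injective. It factors through $\pi_0(\Gamma'(\Sigma T\wedge H)/p^\infty)$, and we treat the two factors in turn.

Recall that the map from the geometric fixed points of $H\mz$ to its Tate construction is, on homotopy, the inclusion $\F_2[y]\to\F_2[y^{\pm1}]$ with $|y|=2$ \cite{HK01}. Smashing with $T^l$ suspends this map $l$ times. For $p$ odd both terms vanish modulo $p^\infty$, and the estimates below hold trivially.

The spectrum $\Phi_v(\Sigma T\wedge H)$ is $2$-connective. By \eqref{eq:phi}, the first factor is injective.

By Lemma \ref{lemma:filtration}, the second factor is injective provided that
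$$\pi_0\big(\Gamma'(T^l\wedge H)/p^\infty\big)=0\qquad\text{for all }l\leq0.$$
The homotopy of $C_v(T^l\wedge H)/p^\infty$ lies in degrees $\leq l-1$, so this group embeds in $\pi_0(\Gamma^f(T^l\wedge H)/p^\infty)$. For $l<0$, the latter is a cohomology group in the negative degree $2l$. For $l=0$, it is the kernel of $\Q_p/\Z_p\to\bigoplus_{v\in V}\Q_p/\Z_p$, and $V$ is non-empty. It is zero in both cases.
\end{proof}

\begin{rk}
The geometric fixed points play here the part which Zink's completed \'etale site plays in \cite{Cho25}.
\end{rk}

For $K(n)$ the modification at the real places is invisible. Indeed, let $p=2$ and let $L$ be a formally real base field. For any $Y\in\Se(L)$, Lemma \ref{lemma:period} gives
$$\Gamma(L(i),K(n)\wedge Y)^{t\Z/2}\simeq\colim_m\Gamma(L,S^{m\alpha}\wedge K(n)\wedge Y)=0.$$
For $p$ odd the Tate constructions vanish anyway. So $\Gamma_c(S,K(n)\wedge Y)$ is $\Gamma(S,K(n)\wedge Y)$ over a field, and $\Gamma^f(K(n)\wedge Y)$ in the global case. Taking $Y=T^w$ in Definition \ref{de:dS}, we obtain the following.

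\begin{cor}\label{cor:fixed}
For all $p$, $n$ and $w$, there are weak equivalences
\begin{align*}
\nabla^eK(n)(L,w)&\simeq\Sigma K(n)(L,-w)&&\text{for $L$ finite,}\\
\nabla^eK(n)(L,w)&\simeq K(n)(L,1-w)&&\text{for $L$ non-archimedean local,}
\end{align*}
and, for $S$ global,
$$\nabla^e\fib\Big(K(n)(S,w)\to\bigoplus_{v\in V}K(n)(L_v,w)\Big)\simeq\Sigma K(n)(S,1-w).$$
\end{cor}

\begin{rk}
For a general $Y$, Theorem \ref{thm:arith} is a universal coefficient theorem: $\map(Y,P\wedge K)\simeq\nabla^e\Gamma_c(S,K\wedge Y)$. It applies in particular to the \'etale realisation of any smooth $S$-scheme.
\end{rk}

\subsection{Arbitrary fields}

Let $L$ be a field which is a base, with separable closure $\overline L$. Put
$$\D_j(L)=\colim_{L'}H^j(L',\F_p)^\vee,$$
where $L'\subset\overline L$ runs over the finite extensions of $L$, and the maps are dual to corestriction. We say that the Galois group of $L$ is \emph{virtually a Poincar\'e group at $p$} if $\bigoplus_j\D_j(L)$ is one-dimensional. This is the criterion of Tate and Verdier; see \cite[III.4 and III.7]{NSW08}.

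For $L'$ containing a square root of $-1$, we have $\Gamma_c(L,E\wedge\Spec L'_+)\simeq\Gamma(L',E)$. The stalk of $\nabla_LE$ is therefore given by
\begin{equation}\label{eq:stalk}
\upi_j\big((\nabla_LE)/p\big)_{\overline L}=\colim_{L'}\big(\pi_{-j}\Gamma(L',E/p)\big)^\vee,
\end{equation}
with maps dual to the transfers. For $E=H$ this is $\D_j(L)$.

\begin{thm}\label{thm:fields}
For every $N\geq1$, the following are equivalent.
\begin{enumerate}
\item The Galois group of $L$ is virtually a Poincar\'e group at $p$.
\item There is a weak equivalence of $R$-modules $\nabla_LK\simeq\omega\wedge_RK$, where $\omega$ is an invertible $R$-module whose stalk is free of rank one.
\item The stalk of $\nabla_LK$ is a suspension of the stalk of $K$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose (1), and put $Q=F(H,d_L)$ and $\omega=F(\kappa,d_L)$. By \eqref{eq:stalk}, $Q/p$ has a single homotopy sheaf, of rank one, in some degree $c$. Since $R_{[m]}$ is dualisable, \eqref{eq:finite} gives
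$$\omega\wedge_RR_{[m]}\simeq F(\kappa_{[m]},d_L).$$
By Lemma \ref{lemma:filtration}, this is the limit of a tower with bottom term $Q$, whose other layers are finite sums of objects $T^w\wedge Q$ with $w>m$. The case $m=0$ shows that $\omega$ is $c$-connective, and that $\omega\to Q$ is bijective on $\upi_c(-/p)$. Letting $m$ grow shows that $\omega\wedge_RH$ and $Q$ have the same homotopy sheaves modulo $p$. By Nakayama's lemma, the stalk of $\omega$ is free over that of $R$ on one generator of degree $c$.

The generator gives a map $S^c/p\to\omega/p$ on the stalk, and this map is defined over some finite extension $L'$. Over $L'$ it induces a weak equivalence $\Sigma^cR/p\simeq\omega/p$. Hence $\omega/p$ is locally dualisable. It follows that $F_R(\omega,R)\wedge_RM\to F_R(\omega,M)$ is a weak equivalence modulo $p$ for every $M$, so that $\omega$ is dualisable. Its stalk is invertible, so $\omega$ is invertible.

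Evaluation is a map of truncated $R$-modules $f:\omega\wedge_R\kappa\to F(R,d_L)$. By Proposition \ref{pro:koszul}, $F_R(H,f)$ is a map $\omega\wedge_RH\to Q$. The restriction map $\omega\to Q$ factors through it, so it is onto on $\upi_c(-/p)$, and is a weak equivalence. By Lemma \ref{lemma:nakayama}, so is $f$. Applying $F_R(K,-)$ gives (2). Clearly (2) implies (3).

Suppose (3). We first show that the descent spectral sequence
$$H^s(L',\upi_t(K/p))\Rightarrow\pi_{t-s}\Gamma(L',K/p)$$
degenerates for all large enough $L'$. Take $L'$ to contain $\mu_p$ and a square root of $-1$. As above, after enlarging $L'$ we may also assume that $T/p\simeq S^2/p$ over $L'$. For $s\geq0$ and $t=2jN$, we then have a map
$$T^s/p\simeq\Sigma^{2s-t}T^{jN}/p\xrightarrow{x_N^j}\Sigma^{2s-t}K/p,$$
which is bijective on $\upi_{2s}$. Its source is $2s$-connective, so it lifts to $\Sigma^{2s-t}\tau_{\geq t}(K/p)$. Units $b_1,\dots,b_s$ of $L'$ define maps $S^1\to\Sigma\mathbb{G}_m=T$, and hence a map $S^s\to T^s$. The composite is a class in $\pi_{t-s}\Gamma(L',\tau_{\geq t}(K/p))$. Its image in
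$$H^s(L',\upi_t(K/p))\cong H^s(L',\mu_p^{\otimes s})$$
is, up to a unit, the cup product of the Kummer classes of the $b_i$. These products generate the group, by the norm residue theorem \cite{Vo11}. So every class is a permanent cycle.

The spectral sequence is natural for transfers, and its non-zero columns lie in a range independent of $L'$. Dualise and pass to the colimit in \eqref{eq:stalk}. We find that $\upi_j((\nabla_LK)/p)_{\overline L}$ has a finite filtration whose layers are the $\D_s(L)$ with $s\equiv j\pmod{2N}$. The sum of its dimensions over $0\leq j<2N$ is thus the dimension of $\bigoplus_s\D_s(L)$. For a suspension of $K$ this sum is $1$, which proves (1).
\end{proof}

\end{document}
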